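\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Spectra of recurrent and rigid operators]{Spectra of recurrent and rigid operators with prescribed bounds on their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
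\keywords{recurrent operator, rigid operator, spectrum, power bounded operator}
\subjclass[2020]{Primary: 47A16 Secondary: 47A10, 37B20}

\begin{abstract}
By a theorem of Costakis, Manoussos and Parissis, a power bounded recurrent operator has its spectrum in the unit circle. We determine all possible spectra of recurrent operators, and of rigid operators, on Hilbert space under an arbitrary system of bounds $\|T^n\|\le a_n$. Either the bounds imply power boundedness by submultiplicativity alone, or they restrict the spectrum only through its radius. In the second case, every non-empty compact subset of the closed unit disk whose components all meet the circle is the spectrum of a rigid hypercyclic operator obeying the bounds. We also characterize the spectra of recurrent and of rigid operators on every Banach space with an unconditional basis.
\end{abstract}
\maketitle
\tableofcontents

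\section{Introduction}

Recurrent operators range from unitary operators, whose orbits stay on spheres, to hypercyclic operators, which have dense orbits. Costakis, Manoussos and Parissis showed in \cite{CMP} that a uniform bound on the powers places an operator at the first extreme. A power bounded recurrent operator is similar to an invertible isometry, and to a unitary operator if the space is a Hilbert space, so its spectrum lies in the unit circle. Without such a bound they proved that each component of the spectrum meets the circle, and that the spectrum of a rigid operator is also contained in the closed unit disk. The aim of this paper is to turn these three statements into a complete classification. Given any sequence $(a_n)$ in $[1,\infty)$, monotone or not, we describe exactly the spectra of the recurrent and of the rigid operators on $\ell^2$ which satisfy $\|T^n\|\le a_n$ for all $n$. This is Theorem~\ref{t.main}.

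Parts of the picture were known. Shkarin \cite[Proposition 5.1]{Sh} deduced from work of Herrero and Wang that the condition on components characterizes the spectra of hypercyclic operators on $\ell^2$. His argument gives neither rigidity nor control of the powers. For rigid operators, \cite[Question 2.22]{CMP} asks whether they are always invertible, and whether rigidity passes to the inverse. Mazet and Saias \cite{MS} answered in the negative by realizing the annuli $\{r\le|z|\le1\}$, $0\le r\le 1$, as spectra of rigid operators on $\ell^2$. Rigid hypercyclic operators were constructed by Eisner and Grivaux \cite{EG}. The recent preprint \cite{PB} produces operators without non-trivial closed invariant subsets under prescribed bounds on all the powers, arbitrarily slow growth included. Here the spectrum and the bounds are prescribed simultaneously, and both range over everything that is possible. To our knowledge, the description of the spectra of rigid operators is new even when no bounds are imposed.

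\subsection*{Notations}
Spaces are complex and operators are bounded and linear. We write $\D$ for the open unit disk, $\T$ for the unit circle and $\N=\{1,2,\ldots\}$. The spectrum and the spectral radius of $T$ are $\sigma(T)$ and $r(T)$. For $K\subset\C$ we put $K_\delta=\{z:\dist(z,K)<\delta\}$. An operator has \emph{finite order} if one of its positive powers is the identity.

\subsection*{Notions of recurrence and hypercyclicity}
We use the terminology of \cite{CMP}.

\begin{definition}
An operator $T$ on a Banach space $X$ is \emph{recurrent} if each non-empty open set $U$ meets $T^{-n}(U)$ for some $n\in\N$. It is \emph{rigid} if $T^{k_j}\to I$ strongly for some $k_1<k_2<\cdots$. It is \emph{hypercyclic} if some orbit $\{T^nx:n\ge0\}$ is dense.
\end{definition}

Both rigidity and hypercyclicity imply recurrence. By Birkhoff's theorem, an operator on a separable space is hypercyclic if, for any non-empty open sets $U$ and $V$, some $T^n(U)$ meets $V$.

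The paper is arranged as follows. Section~\ref{s.spec} contains the statements. In Section~\ref{s.finite} we move the eigenvalues of a matrix by enlarging it and perturbing it slightly. In Section~\ref{s.unc} we assemble such matrices into an operator with a given spectrum. Section~\ref{s.shift} constructs the weighted shifts which allow us to control all the powers at once, and in Section~\ref{s.hilbert} we use them to prove the main theorem.

\section{Spectral properties of recurrent and rigid operators}\label{s.spec}

We call a non-empty compact set $K\subset\C$ \emph{admissible} if each of its components meets $\T$. The known restrictions are the following; see \cite[Propositions 2.11, 2.20 and 3.2]{CMP}.

\begin{proposition}[Costakis, Manoussos, Parissis]\label{p.CMP}
If $T$ is a recurrent operator on a non-zero Banach space, then $\sigma(T)$ is admissible. If $T$ is rigid then $\sigma(T)\subset\overline\D$. If $T$ is recurrent and power bounded then $\sigma(T)\subset\T$.
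\end{proposition}

Let $(a_n)_{n\in\N}$ be any sequence in $[1,\infty)$ and consider the condition
\begin{equation}\label{e.bound}
\|T^n\|\le a_n\quad\text{for all }n\in\N.
\end{equation}
It implies that $\|T^n\|\le w_n$ and $r(T)\le r_a$, where
\[
w_n=\min\{a_{n_1}\cdots a_{n_p}:p\ge1,\ n_1+\cdots+n_p=n\},\qquad r_a=\inf_n a_n^{1/n}.
\]
Note that $w_{m+n}\le w_mw_n$ and $1\le r_a^n\le w_n\le a_n$. Our main result says that these remarks and Proposition~\ref{p.CMP} account for every restriction on the spectrum.

\begin{theorem}\label{t.main}
Let $(a_n)$ be a sequence in $[1,\infty)$ and let $K\subset\C$ be non-empty and compact. Consider the operators on $\ell^2$ which satisfy \eqref{e.bound}.
\begin{itemize}
\item[(i)] If $(w_n)$ is bounded, then $K$ is the spectrum of a recurrent one if and only if it is the spectrum of a rigid one, if and only if $K\subset\T$.
\item[(ii)] If $(w_n)$ is unbounded, then $K$ is the spectrum of a recurrent one if and only if $K$ is admissible and $K\subset r_a\overline\D$.
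\item[(iii)] If $(w_n)$ is unbounded, then $K$ is the spectrum of a rigid one if and only if $K$ is admissible and $K\subset\overline\D$.
\end{itemize}
In \textup{(ii)} and \textup{(iii)} the operator $T$ can be chosen hypercyclic and such that
\begin{equation}\label{e.min}
\lim_{n\to\infty}\ \inf_{\|x\|=1}\|T^nx\|=0.
\end{equation}
\end{theorem}

\begin{corollary}
Let $K\subset\overline\D$ be admissible.
\begin{itemize}
\item[(i)] If $a_n>1$ and $a_n\to\infty$, however slowly, then $K$ is the spectrum of a rigid hypercyclic operator on $\ell^2$ satisfying \eqref{e.bound}.
\item[(ii)] Let $\eps>0$ and $1\in E\subset\N$. Suppose there is no $h$ such that every positive integer is a sum of at most $h$ elements of $E$. Then $K$ is the spectrum of a rigid hypercyclic operator on $\ell^2$ with $\|T^n\|\le1+\eps$ for all $n\in E$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i) we have $\inf a_n>1$, and a decomposition of a large integer has either many terms or a large term. Hence $w_n\to\infty$. In (ii) take $a_n=1+\eps$ on $E$ and $a_n=(1+\eps)^n$ elsewhere. Then $w_n=(1+\eps)^{h(n)}$, where $h(n)$ is the least number of elements of $E$ with sum $n$.
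\end{proof}

The hypothesis on $E$ holds for instance for the powers of $2$. When it fails, a bound along $E$ already implies power boundedness.

If no bounds are prescribed, Hilbert space can be replaced by $c_0$, by $\ell^p$ with $1\le p<\infty$, and by many other spaces.

\begin{theorem}\label{t.unc}
Let $X$ be an infinite dimensional Banach space with an unconditional basis. The spectra of the recurrent operators on $X$ are exactly the admissible sets. The spectra of the rigid operators on $X$ are exactly the admissible subsets of $\overline\D$. In both cases the operator can be chosen hypercyclic and satisfying \eqref{e.min}.
\end{theorem}

\begin{remark}
If $T$ is invertible then \eqref{e.min} means that $\|T^{-n}\|\to\infty$, so $T^{-1}$ is not rigid, by the uniform boundedness principle. Thus rigidity can fail to pass to the inverse even when the spectrum is a single point. Some hypothesis on $X$ is needed in Theorem~\ref{t.unc}, since every operator on a hereditarily indecomposable space has countable spectrum \cite{GM}.
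\end{remark}

The necessity of all the conditions above follows from Proposition~\ref{p.CMP} and the remarks after \eqref{e.bound}. For the sufficiency in Theorem~\ref{t.main}(i), take a diagonal unitary operator whose entries are dense in $K$; it is rigid by \cite[Theorem 5.4]{CMP}. It remains to construct the other operators. For the rest of the paper we fix an admissible set $K$ and put
\[
s=\max_{z\in K}|z|\ge1,\qquad \Omega_\delta=K_\delta\cap s\D.
\]

\section{Finite dimensional spaces}\label{s.finite}

In this section we show that a matrix with spectrum near $K$, after the addition of a suitable diagonal summand, is close to a matrix of finite order. For the Euclidean norm this belongs to the circle of ideas around Herrero's approximation of normal operators by nilpotents \cite{He}, and the slowly varying change of basis below is in the spirit of Berg's technique \cite{Be}. We give a direct proof which covers other norms as well.

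A \emph{spreading norm} is a norm on the finitely supported sequences for which the unit vectors $e_i$ are normalized and $1$-unconditional, and $\|\sum\alpha_ie_{m_i}\|=\|\sum\alpha_ie_i\|$ whenever $m_1<m_2<\cdots$. We fix one, give it to every $\C^d$, and use the corresponding operator norms.

Call a matrix \emph{monotone} if its entries have modulus at most $1$ and its non-zero entries lie on the graph of a strictly increasing, partially defined map. Monotone matrices have norm at most $1$, and a direct sum of monotone matrices is monotone. Also $\|M\oplus0\|=\|0\oplus M\|=\|M\|$ for every matrix $M$.

\begin{lemma}\label{l.move}
Let $A$ be a matrix, $a\in\sigma(A)$, $|a-b|<\rho$ and $\eps>0$. There are a monotone matrix $J$ and a matrix $A'$ such that
\[
\|A'-A\oplus(bI+\rho J)\|<\eps,\qquad \sigma(A')=(\sigma(A)\setminus\{a\})\cup\{b\}.
\]
\end{lemma}

\begin{proof}
We may replace $A$ by a similar matrix, because $\|S^{\pm1}\oplus I\|\le\|S^{\pm1}\|+1$ whatever the size of $I$. We can therefore split off the other eigenvalues and assume that $\sigma(A)=\{a\}$. After an affine change we have $b=0$, $\rho=1$ and $r(A)<1$.

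Let $d$ be the size of $A$, let $0<t<1$ and $n\in\N$. Denote by $E_0,\ldots,E_n$ the coordinate embeddings of $\C^d$ into $(\C^d)^{n+1}$ and put $E_{n+1}=0$. Let $Q$ be the nilpotent matrix with $QE_i=E_{i+1}$. With $\tau_i=(n+1-i)/n$ define
\[
F_0=tE_0,\qquad F_i=E_i-\tau_iE_{i-1}A\quad(1\le i\le n+1).
\]
Then $F_{n+1}=0$ and
\[
QF_0=F_0A+tF_1,\qquad QF_i=F_{i+1}-\tfrac1nE_iA\quad(1\le i\le n).
\]
Solving for $E_i$ gives $E_i=\sum_{h=0}^ic_{i,h}F_{i-h}A^h$ with $0\le c_{i,h}\le1/t$. Thus the matrix $F$ defined by $FE_i=F_i$ is invertible, and the nilpotent matrix $A'=F^{-1}QF$ satisfies
\[
A'E_0=E_0A+tE_1,\qquad A'E_i=E_{i+1}-\frac1n\sum_{h=0}^ic_{i,h}E_{i-h}A^{h+1}\quad(1\le i\le n).
\]
Let $J$ be the restriction of $Q$ to the last $n$ summands, which is monotone. For fixed $h$, the last sum contributes one block diagonal to $A'-A\oplus J$. This contribution is $\|A^{h+1}\|/(nt)$ times a sum of $d^2$ monotone matrices. Hence
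\[
\|A'-A\oplus J\|\le t+\frac{d^2}{nt}\sum_{h\ge0}\|A^{h+1}\|.
\]
The series converges. Take $t$ small and then $n$ large.
\end{proof}

\begin{proposition}\label{p.finite}
Let $0<\delta\le1$, $\eps>0$, and let $A$ be a matrix with $\sigma(A)\subset\Omega_\delta$. There are a diagonal matrix $D$ with entries in $\Omega_\delta$ and a matrix $V$ of finite order such that $\sigma(V)\subset K_\eps$ and $\|V-A\oplus D\|<\eps$.
\end{proposition}

\begin{proof}
Fix $r\in(1-\delta,1)$ with $(r^{-1}-1)(\|A\|+s+\eps)<\eps/4$. An eigenvalue $a$ of $A$ is at distance less than $\delta$ from some component $K'$ of $K$, and $K'$ contains a point $\lambda\in\T$. The sets $(z+\delta\D)\cap s\D$, $z\in K'$, are non-empty and convex, and two of them meet when their centers are less than $\delta$ apart. Their union is therefore a connected open subset of $\Omega_\delta$ containing $a$ and $r\lambda$. Join $a$ to $r\lambda$ by a finite chain of points of $\Omega_\delta$ with steps shorter than $\rho=\eps/4$.

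Treat the eigenvalues of $A$ in turn, skipping any which has already disappeared. For each of them apply Lemma~\ref{l.move} at every step of its chain, choosing the errors so that their total sum is less than $\eps/4$. We obtain a matrix $A'$ with $\sigma(A')\subset r(K\cap\T)$ and
\[
\|A'-A\oplus(D+\rho J)\|<\eps/4.
\]
Here $D$ is diagonal with entries in $\Omega_\delta$, and $J$ is a direct sum of monotone matrices, so $\|J\|\le1$. It follows that $\|r^{-1}A'-A\oplus D\|<3\eps/4$. Now triangularize $r^{-1}A'$ and move its diagonal entries slightly, to distinct roots of unity. This gives $V$.
\end{proof}

\section{Spaces with an unconditional basis}\label{s.unc}

Here we describe the limiting procedure common to both theorems and prove Theorem~\ref{t.unc}. After renorming, we assume that the basis of $X$ is normalized and $1$-unconditional. For $X=\ell^2$ we keep the usual norm and basis.

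A \emph{block} is an operator $M$ on the span of finitely many basis vectors. For $t\ge0$ let $[M]_t$ be the supremum of $\|M\oplus D\|$ over the diagonal operators $D$ on the remaining coordinates with $\|D\|\le t$. Then $\|M\|\le[M]_t$, and $|[M]_t-[M']_t|\le\|M-M'\|$ for blocks on the same space. Moreover $[M\oplus D]_t\le[M]_t$ if $D$ is a diagonal block with $\|D\|\le t$. On $\ell^2$ we simply have $[M]_t=\max\{\|M\|,t\}$.

\begin{definition}\label{d.ext}
Let $0<\eta<\delta\le1$ and $N\in\N$, and let $A$ be a block on $Y$ with $\sigma(A)\subset\Omega_\delta$. A block $B$ on a space containing $Y$ is a \emph{$(\delta,\eta,N)$-extension} of $A$ if the following hold.
\begin{itemize}
\item[(a)] $\|Bx-Ax\|\le\eta\|x\|$ for $x\in Y$.
\item[(b)] $\sigma(B)\subset\Omega_\eta$, and $[(z-B)^{-1}]_t\le[(z-A)^{-1}]_t+\eta$ whenever $\dist(z,K)\ge2\delta$ and $t=2/\dist(z,K)$.
\item[(c)] $[B^n]_{s^n}\le[A^n]_{s^n}+\eta$ for $1\le n\le N$.
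\item[(d)] $B^k=cI$ for some $k>N$ and $c\in[1-\eta,1]$.
\item[(e)] For some $\nu\in\N$ we have $\|B^{\pm\nu}x\|\le\eta\|x\|$ for all $x\in Y$.
\end{itemize}
\end{definition}

For $z$ and $t$ as in (b), every diagonal $D$ with entries in $K_\delta$ satisfies $\|(z-D)^{-1}\|\le t$.

\begin{lemma}\label{l.limit}
Let $\mathcal B$ be a family of blocks which contains the diagonal blocks of norm at most $s$ and is stable under direct sums with them. Suppose that, for all $\delta,\eta,N$ as above, every $A\in\mathcal B$ with $\sigma(A)\subset\Omega_\delta$ has a $(\delta,\eta,N)$-extension in $\mathcal B$. Then there is a hypercyclic operator $T$ on $X$ which satisfies \eqref{e.min} and
\[
\sigma(T)=K,\qquad \|T^n\|\le\sup_{B\in\mathcal B}\|B^n\|\quad(n\in\N).
\]
If $s=1$ then $T$ is rigid.
\end{lemma}

\begin{proof}
Choose $z_j\in\Omega_{1/j}$ so that every point of $K$ is a cluster point of $(z_j)$. Fix $\lambda\in K\cap\T$ and put $\lambda_j=(1-\frac1{2j})\lambda$ and $M=s+1$. Start with the one-dimensional block $B_1=(\lambda_1)$ and $N_0=k_1=\nu_1=1$. Given $B_j\in\mathcal B$ with spectrum in $\Omega_{1/j}$, let
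\[
A_j=B_j\oplus(z_j)\oplus(\lambda_j),
\]
the new entries being placed on the first two unused basis vectors. Put
\[
N_j=\max\{N_{j-1},k_j,\nu_j,(j+1)^2\},\qquad \eta_j=2^{-j-1}N_j^{-1}M^{-N_j}.
\]
Let $B_{j+1}\in\mathcal B$ be a $(1/j,\eta_j,N_j)$-extension of $A_j$, and let $k_{j+1},\nu_{j+1}$ be the integers in (d) and (e).

By (c), all $A_j$ and $B_j$ have norm at most $M$. By (a), the limit $Tx=\lim B_jx$ exists for finitely supported $x$. It defines an operator on $X$ with $\|T\|\le M$, and $\|Tx-A_jx\|\le2\eta_j\|x\|$ on the domain of $A_j$. Writing $T^n-A_j^n=\sum_{i<n}T^{n-1-i}(T-A_j)A_j^i$ on this domain, we get
\begin{equation}\label{e.close}
\|T^nx-A_j^nx\|\le2^{-j}\|x\|\qquad(1\le n\le N_j).
\end{equation}
In particular $B_j^nx\to T^nx$ for finitely supported $x$, which gives the bound on $\|T^n\|$.

By \eqref{e.close}, every point of $K$ is an approximate eigenvalue of $T$. If $z\notin K$, then (b) and $\sum\eta_j<\infty$ show that $\|(z-B_j)^{-1}\|\le C$ for some $C$ and all large $j$. For finitely supported $x$ it follows that $\|x\|\le C\|(z-T)x\|$ and that $(z-T)(z-B_j)^{-1}x\to x$. So $z-T$ is bounded below and has dense range. This proves $\sigma(T)=K$.

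Let $x,y$ be finitely supported and put $x_j=x+B_j^{-\nu_j}y$ for large $j$. By (e), $x_j\to x$ and $B_j^{\nu_j}x_j\to y$. By \eqref{e.close}, $T^{\nu_j}x_j\to y$ as well, so $T$ is hypercyclic. If $e$ is the basis vector carrying the last entry $\lambda_j$ of $A_j$, then $\|T^ne\|\le\exp(-j/2)+2^{-j}$ for $j^2\le n\le(j+1)^2$. This gives \eqref{e.min}.

Finally let $s=1$ and $j\ge2$. By (d) we have $[B_j^{k_j}]_1\le1$, and then (c) gives $\|B_i^{k_j}\|\le1+2\eta_j$ for all $i\ge j$. Hence $\|T^{k_j}\|\le2$. By (d) and \eqref{e.close}, $(k_j)$ is strictly increasing and $T^{k_j}x\to x$ for finitely supported $x$. Therefore $T$ is rigid.
\end{proof}

Theorem~\ref{t.unc} follows by applying the lemma to the family of all blocks, in view of the next proposition.

\begin{proposition}
Every block $A$ with $\sigma(A)\subset\Omega_\delta$ has a $(\delta,\eta,N)$-extension, for all $0<\eta<\delta\le1$ and $N\in\N$.
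\end{proposition}

\begin{proof}
Let $D$ range over the diagonal blocks with entries in $K_\delta\cap s\overline\D$. The operators $A\oplus D$ are uniformly bounded, and so are their resolvents on $\{\dist(z,K)\ge2\delta\}$. Hence there is $\eps>0$, independent of $D$, such that $\|B-A\oplus D\|<\eps$ implies (a), (c) and the inequality in (b).

We use the spreading model theorem of Brunel and Sucheston \cite{BS}. It provides a spreading norm such that, for every $m$, there are $m$ basis vectors of $X$ with arbitrarily large indices on whose span the two norms agree within a factor $2$. Let $d$ be the size of $A$. If we append such vectors to the $d$ coordinates of $A$, then the norm of $X$ and the spreading norm of $\C^{d+m}$ agree within a factor $d+2$, whatever $m$ is. After dividing $\eps$ and $\eta$ by $(d+2)^2$, it is therefore enough to work with matrices in the spreading norm. We need a matrix $B$ which is $\eps$-close to some $A\oplus D$, has spectrum in $\Omega_\eta$, and satisfies (d) and (e).

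Proposition~\ref{p.finite} gives $V$ of finite order with $\sigma(V)\subset K_\eta$ and $\|V-A\oplus D\|<\eps$. Write $V=SUS^{-1}$ with $U$ diagonal. Choose $\tau>0$ with $\tau\|S^{-1}\|<\eta$. For a multiple $\nu$ of the order of $V$, put $\phi=\pi/(2\nu)$ and
\[
V_\nu=(S\oplus\tau I)\begin{pmatrix}U\cos\phi&-U\sin\phi\\ U\sin\phi&U\cos\phi\end{pmatrix}(S\oplus\tau I)^{-1}.
\]
Then $V_\nu^{4\nu}=I$ and $V_\nu^{\pm\nu}(x\oplus0)=0\oplus(\pm\tau S^{-1}x)$, while $V_\nu\to V\oplus U$ as $\nu\to\infty$. Take $\nu$ large and then $r<1$ close to $1$. The matrix $B=rV_\nu$ has the required properties, with $D\oplus U$ in place of $D$.
\end{proof}

\section{Weighted shifts}\label{s.shift}

The matrix $V$ of Proposition~\ref{p.finite} has small exponential growth, but its powers may still become enormous. They are isometries for a second, very different norm. To pass between the two norms we shall couple $V$ with a cyclic shift which carries one weight for each norm. The first weight decays exponentially on a short window and vanishes elsewhere. The second drops across this window and recovers during the rest of the cycle, at a pace dictated by $(w_n)$. Restricting the shift to low frequencies keeps it close to the identity.

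Throughout this section $\omega:\N\to[0,\infty)$ is subadditive and unbounded, and
\[
\omega_k(n)=\omega(n)+n/k.
\]
We begin by choosing the length of the cycle.

\begin{lemma}\label{l.arith}
For every $p\in\N$ there are arbitrarily large multiples $k$ of $p$ such that $\omega(jk+i)\ge p$ for $1\le j\le p$ and $|i|\le p$.
\end{lemma}

\begin{proof}
The function $\omega$ is unbounded on the multiples of any $q\in\N$, since $\omega(n)\le\omega(q\lfloor n/q\rfloor)+q\omega(1)$ for $n\ge q$. For $k>p$ and $i,j$ as in the statement, we have $p!(k+p)=(p!/j)(jk+i)+b$ with $0\le b\le2p\cdot p!$. Hence
\[
\omega(p!(k+p))\le p!\,\omega(jk+i)+2p\cdot p!\,\omega(1).
\]
The left side is unbounded as $k$ runs through the multiples of $p$.
\end{proof}

For $k$-periodic functions on $\Z$ we write $(Wx)(m)=x(m-1)$, and $\|x\|_2$ is the Euclidean norm over one period. Intervals are intervals of integers, except when they describe frequencies.

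\begin{proposition}\label{p.shift}
There is an absolute constant $C_0$ with the following property. Let $\eps,\theta\in(0,1)$ and $q\in\N$. There are arbitrarily large multiples $k$ of $q$ for which one can find $k$-periodic functions $f\ge0$ and $g>0$, a $W$-invariant linear space $\mathcal P$ of $k$-periodic functions, a vector $\xi\in\mathcal P$ and an integer $1\le\nu<k$ such that:
\begin{itemize}
\item[(i)] $\|f\xi\|_2=1$, $\|g\xi\|_2\le\theta$ and $\|(f+g)W^{\pm\nu}\xi\|_2\le\theta$.
\item[(ii)] For $x\in\mathcal P$, both $\|f(Wx-x)\|_2$ and $\|g(Wx-x)\|_2$ are at most $C_0\eps(\|fx\|_2^2+\|gx\|_2^2)^{1/2}$.
\item[(iii)] For all $m\in\Z$ and $n\in\N$ we have $g(m+n)\le e^{\theta\omega_k(n)}g(m)$, and at least one of the following inequalities holds:
\[
f(m+n)\le e^{-\eps n}f(m),\qquad f(m+n)+g(m+n)\le e^{\theta\omega_k(n)}g(m).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $R$ be a large integer, depending only on $\eps$ and $\theta$, and let $L=\lfloor R/(14\eps)\rfloor$. Thus $14\eps\le R/L\le15\eps$. Put
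\[
L_0=\theta^{-1}\log(2\cdot5^R),\qquad L_1=L_0+10L(\omega(1)+1),\qquad L_2=L_1+12R/\theta.
\]
By Lemma~\ref{l.arith} there is $\nu>7L$ with $\omega(\nu+i)\ge L_2$ for $|i|\le7L$. Apply the lemma again, with a multiple $p$ of $q$ larger than $\nu+7L$ and $L_2$, to choose $k>2p$. Then
\begin{equation}\label{e.large}
\omega_k(jk+i)\ge L_2\qquad(j\ge1,\ |i|\le\nu+7L),
\end{equation}
where for $j>p$ we use the term $n/k$ in $\omega_k(n)$.

\medskip\noindent\emph{The profiles.} Define $k$-periodic functions by
\begin{align*}
\Delta(m)&=\min\{\omega_k(jk+6L-m):j\in\Z,\ jk>m\},\\
v_1(m)&=\max\{3,\ 15-\tfrac\theta R(\Delta(m)-L_1)_+\},\\
v_0(m)&=\frac1{4L}\sum_{i=m}^{m+4L-1}v_1(i).
\end{align*}
Subadditivity gives $\Delta(m)\le\omega_k(n)+\Delta(m+n)$, and so
\begin{equation}\label{e.oneside}
v_1(m+n)\le v_1(m)+\tfrac\theta R\,\omega_k(n)\qquad(m\in\Z,\ n\in\N).
\end{equation}
On $[-4L,-1]$ we have $\Delta\le L_1$, by taking $j=0$, so $v_1=15$ there. On $[0,\nu+5L]$ and on $[-\nu-L,-\nu+5L]$ we have $\Delta\ge L_2$, by \eqref{e.large} and the choice of $\nu$, so $v_1=3$ there. Consequently
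\begin{align*}
v_0(m)&=3-3m/L&&\text{on }[-4L,0],\\
v_0(m)&=3&&\text{on }[0,\nu+L]\text{ and on }[-\nu-L,-\nu+L].
\end{align*}

We need two more $k$-periodic functions, which we describe on the period centered at $0$. The function $u_0$ rises linearly from $1$ to $7$ on $[-4L,-3L]$, equals $4-m/L$ on $[-3L,3L]$, and equals $1$ elsewhere. The function $h_0$ is $(1-|m|/L)_+$. Each of $u_0,v_0,h_0$ has oscillation at most $12$, and its increments between consecutive integers have modulus at most $6/L$.

\medskip\noindent\emph{Smoothing.} Let $\gamma=1/2000$ and $\alpha=3\gamma^{-2}/L$. The Fej\'er kernel
\[
\Phi(m)=\frac\alpha{2\pi}\Big(\frac{\sin(\alpha m/2)}{\alpha m/2}\Big)^2
\]
is a probability on $\Z$ whose Fourier transform on $[-\pi,\pi]$ is $(1-|t|/\alpha)_+$. Its mass outside $[-\gamma L,\gamma L]$ is at most $8/(\pi\alpha\gamma L)\le\gamma$.

Let $u,v,h$ be the convolutions of $u_0,v_0,h_0$ with $\Phi$. Their frequencies lie in $[-\alpha,\alpha]$, and they differ from $u_0,v_0,h_0$ by at most $18\gamma<0.01$. Their increments have modulus at most $6/L$. We have $1\le u\le7$, $3\le v\le15$ and $h\ge0$, and the sum of $h$ over a period is $L$. The function $v$ inherits \eqref{e.oneside}. Convolving the increments of $u_0$ and $v_0$, we also find
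\begin{equation}\label{e.slope}
\begin{aligned}
u(m+1)-u(m)&\le-1/(2L)&&(-2L\le m<2L),\\
v(m+1)-v(m)&\le-2/L&&(-3L\le m<-L).
\end{aligned}
\end{equation}

Let $\Gamma=[-2L,2L]+k\Z$ and define
\[
f=u^R\mathbf 1_\Gamma,\qquad g=v^R,\qquad \xi=h^R/\|fh^R\|_2.
\]
Let $\mathcal P$ be the span of the functions $m\mapsto e^{imt}$ with $t\in(2\pi/k)\Z$ and $|t|\le R\alpha$. It contains $u^R$, $v^R$ and $\xi$.

\medskip\noindent\emph{Proof of} (i). Since $u_0(0)h_0(0)=4$, we have $\|fh^R\|_2\ge3.9^R$. The products $v_0h_0$, $v_0W^{\pm\nu}h_0$ and $u_0W^{\pm\nu}h_0$ are everywhere at most $3$. Hence each of the products $vh$, $vW^{\pm\nu}h$ and $uW^{\pm\nu}h$ is at most $3.2$, and its sum over a period is at most $15L$. Its $R$th power therefore has norm at most $\sqrt{5L}\cdot3.2^R$. As $L\le R/\eps$, (i) holds for large $R$.

\medskip\noindent\emph{Proof of} (ii). Let $\psi$ be $u^R$ or $v^R$ and let $x\in\mathcal P$. We have
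\[
\psi(Wx-x)=\big(W(\psi x)-\psi x\big)+\Big(\frac{\psi}{W\psi}-1\Big)W(\psi x).
\]
The frequencies of $\psi x$ lie in $[-2R\alpha,2R\alpha]$, and $|\log\psi-\log W\psi|\le6R/L$. By Parseval's identity and $R/L\le15\eps$,
\[
\|\psi(Wx-x)\|_2\le(2R\alpha+e^{6R/L}-1)\|\psi x\|_2\le C_0\eps\|\psi x\|_2
\]
with $C_0$ absolute. At each point outside $\Gamma$, either $u_0\le7$ and $v_0\ge9$, or $u_0\le2$ and $v_0\ge3$. So $u\le v$ outside $\Gamma$, and $f^2\le u^{2R}\le f^2+g^2$ everywhere. This gives (ii).

\medskip\noindent\emph{Proof of} (iii). The bound for $g$ follows from \eqref{e.oneside} for $v$. If $m+n\notin\Gamma$ then $f(m+n)=0$ and the first alternative holds. By periodicity we may thus assume that $|m+n|\le2L$. If $m\ge-2L$, then \eqref{e.slope} gives
\[
f(m+n)\le\Big(1-\frac1{14L}\Big)^{Rn}f(m)\le e^{-\eps n}f(m).
\]
If $\omega_k(n)\ge L_0$ then the second alternative holds, because $f+g\le2\cdot15^R$ and $g\ge3^R$.

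There remains the case $m<-2L$ and $\omega_k(n)<L_0$. We claim that
\begin{equation}\label{e.drop}
v(m+n)\le v(-2L)\le v(m)-2/L.
\end{equation}
Note that $|v(-2L)-9|\le0.01$. The first inequality holds because $v$ decreases on $[-2L,-L]$ and is at most $6.01$ on $[-L,2L]$. The second follows from \eqref{e.slope} if $m\ge-3L$. Suppose that $m<-3L$, and let $i$ be a negative integer in $[m,m+4L-1]$. Then $6L-i=n+b$ with $1\le b\le8L$, so
\[
\Delta(i)\le\omega_k(6L-i)\le L_0+8L(\omega(1)+1)\le L_1
\]
and $v_1(i)=15$. There are at least $3L$ such integers $i$. Hence $v_0(m)\ge12$, and \eqref{e.drop} is proved.

Finally $u(m+n)\le6.01\le0.7\,v(m)$. Together with \eqref{e.drop} this yields
\[
\frac{f(m+n)+g(m+n)}{g(m)}\le0.7^R+\Big(1-\frac2{15L}\Big)^R\le0.7^R+e^{-\eps},
\]
which is at most $1$ for large $R$.
\end{proof}

\section{Operators on Hilbert space}\label{s.hilbert}

We now complete the proof of Theorem~\ref{t.main}. Let $X=\ell^2$, and assume that $(w_n)$ is unbounded and that $s\le r_a$. Let $\mathcal B$ be the family of blocks with $\|B^n\|\le w_n$ for all $n$. Since $s^n\le w_n$, this family contains the diagonal blocks of norm at most $s$ and is stable under direct sums with them. Parts (ii) and (iii) of the theorem, together with its last assertion, therefore follow from Lemma~\ref{l.limit} and the following proposition.

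\begin{proposition}
Every $A\in\mathcal B$ with $\sigma(A)\subset\Omega_\delta$ has a $(\delta,\eta,N)$-extension in $\mathcal B$, for all $0<\eta<\delta\le1$ and $N\in\N$.
\end{proposition}

\begin{proof}
Let $Y$ be the domain of $A$ and put $b_n=\max\{\|A^n\|,s^n\}\le w_n$. As $r(A)<s$, there is $C\ge1$ with $b_n\le Cs^n$ for all $n\ge0$. Let $0<\eps<\delta$ be small. The constants implicit in $O(\eps)$ below depend only on $A$, $K$ and $\delta$.

By Proposition~\ref{p.finite} there is a matrix $V$ of finite order on a Euclidean space $(Z,|\cdot|)$ containing $Y$, with $\sigma(V)\subset K_\eps$ and $|V-A\oplus D|\le\eps/C^2$. Here $D$ is diagonal with entries in $\Omega_\delta$. Expanding $V^n$ in powers of the perturbation gives
\begin{equation}\label{e.V}
|V^n|\le b_n+\sum_{j=1}^n\binom nj\Big(\frac\eps{C^2}\Big)^jC^{j+1}s^{n-j}\le e^{\eps n}b_n.
\end{equation}
Let $q$ be the order of $V$ and put $|y|_*^2=\sum_{i=0}^{q-1}|V^iy|^2$. Then $V$ is unitary for the Hilbert norm $|\cdot|_*$, and $|y|\le|y|_*\le\kappa|y|$ for some $\kappa\ge1$.

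The function $\omega(n)=\log w_n$ is non-negative, subadditive and unbounded. Choose $0<\theta\le\eps/\kappa$ such that $w_n^\theta\le1+\eta$ for $n\le N$. Apply Proposition~\ref{p.shift} to $\eps,\theta,q$, with $k>N$. We regard $Z\otimes\mathcal P$ as a space of $Z$-valued periodic functions and give it the Hilbert norm
\[
\|x\|^2=\sum_{m\bmod k}\big(f(m)^2|x(m)|^2+g(m)^2|x(m)|_*^2\big).
\]
On this finite dimensional space we define
\[
B=e^{-\theta/k}\,V\otimes W.
\]
Since $q$ divides $k$, we have $B^k=e^{-\theta}I$. This gives (d) when $\eps\le\eta$.

\medskip\noindent\emph{The powers.} We have
\[
\|(V\otimes W)^nx\|^2=\sum_{m\bmod k}\big(f(m+n)^2|V^nx(m)|^2+g(m+n)^2|x(m)|_*^2\big).
\]
We estimate each term by Proposition~\ref{p.shift}(iii). In the first alternative we use \eqref{e.V}, and in the second we use $|V^nx(m)|\le|x(m)|_*$. In both cases the term is at most $\max\{b_n,e^{\theta\omega_k(n)}\}^2$ times the corresponding term of $\|x\|^2$. Therefore
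\[
\|B^n\|\le\max\{b_n,w_n^\theta\}\le w_n\qquad(n\in\N).
\]
The first inequality also gives (c), by the choice of $\theta$.

\medskip\noindent\emph{The spectrum.} Apply Proposition~\ref{p.shift}(ii) to the coordinates of $x$ in a basis which is orthonormal for $|\cdot|$. Since $|\cdot|\le|\cdot|_*$, the part of $\|(I\otimes W)x-x\|^2$ involving $f$ is at most $C_0^2\eps^2\|x\|^2$. For the part involving $g$, use a basis orthonormal for $|\cdot|_*$ and the estimate $\|g(Wx-x)\|_2\le C_0\eps\|gx\|_2$ for scalar $x\in\mathcal P$, which is the case $\psi=v^R$ in the proof of (ii). We obtain
\[
\|I\otimes(W-I)\|\le2C_0\eps.
\]
In particular the eigenvalues of $W$ on $\mathcal P$, which are unimodular, lie within $2C_0\eps$ of $1$. So $\sigma(B)$ is contained in $\D$ and lies within $O(\eps)$ of $K$.

Every operator $M$ on $Z$ satisfies $\|M\otimes I\|\le\max\{|M|,|M|_*\}$. Taking $M=V$, we get $\|V\otimes I\|\le b_1+1$ and hence
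\begin{equation}\label{e.near}
\|B-V\otimes I\|=O(\eps).
\end{equation}
Taking $M=(z-V)^{-1}$ with $\dist(z,K)\ge2\delta$, we get
\[
\|(z-V\otimes I)^{-1}\|\le\max\{\|(z-A)^{-1}\|,\ 2/\dist(z,K)\}+O(\eps).
\]
The right side is bounded uniformly in $z$. By \eqref{e.near}, an estimate of the same form holds for $(z-B)^{-1}$. This gives (b) for small $\eps$.

\medskip\noindent\emph{The embedding.} Let $\iota y=y\otimes\xi$ for $y\in Z$. By Proposition~\ref{p.shift}(i) and $\kappa\theta\le\eps$,
\[
|y|\le\|\iota y\|\le(1+\eps)|y|,\qquad \|B^{\pm\nu}\iota y\|\le e^\theta\theta|y|_*\le3\eps|y|.
\]
The map $\iota_0=\iota(\iota^*\iota)^{-1/2}$ is an isometry with $\|\iota_0-\iota\|\le\eps$. Since $(\iota^*\iota)^{-1/2}$ is a contraction, $\|B^{\pm\nu}\iota_0\|\le3\eps$. From $(V\otimes I)\iota=\iota V$ and \eqref{e.near} we get
\[
\|B\iota_0y-\iota_0Ay\|=O(\eps)|y|\qquad(y\in Y).
\]
Identify $Z\otimes\mathcal P$ isometrically with a coordinate subspace of $\ell^2$ in such a way that $\iota_0y$ corresponds to $y$ for every $y\in Y$. Then $B$ is a block in $\mathcal B$, and (a) and (e) hold for small $\eps$.
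\end{proof}

The last identification uses the fact that subspaces of Hilbert spaces are Hilbert spaces. For this reason our proof gives no prescribed bounds in the setting of Theorem~\ref{t.unc}, and we leave the following open.

\begin{question}
Do parts (ii) and (iii) of Theorem~\ref{t.main} hold on every infinite dimensional Banach space with an unconditional basis, if \eqref{e.bound} is replaced by $\|T^n\|=O(w_n)$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Be} I. D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1974), 377--383.

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach spaces}, Math. Systems Theory \textbf{7} (1974), 294--299.

\bibitem{CMP} G. Costakis, A. Manoussos and I. Parissis, \emph{Recurrent linear operators}, Complex Anal. Oper. Theory \textbf{8} (2014), 1601--1643. Statements are numbered as in arXiv:1301.1812.

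\bibitem{EG} T. Eisner and S. Grivaux, \emph{Hilbertian Jamison sequences and rigid dynamical systems}, J. Funct. Anal. \textbf{261} (2011), 2013--2052.

\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{He} D. A. Herrero, \emph{Normal limits of nilpotent operators}, Indiana Univ. Math. J. \textbf{23} (1974), 1097--1108.

\bibitem{MS} P. Mazet and E. Saias, \emph{Sur le spectre des op\'erateurs rigides}, arXiv:2101.03751 (2021).

\bibitem{Sh} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. \textbf{137} (2009), 123--134.

\bibitem{PB} \emph{Hilbert space operators with prescribed power bounds and no non-trivial closed invariant subsets}, preprint, arXiv:2612.37598 (2026).

\end{thebibliography}
\end{document}
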